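\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,booktabs}
\usepackage{hyperref}
\renewcommand{\paragraph}{\subsubsection*}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\op}[1]{\mathsf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\begin{document}
\title{Square-Freeness of DT0L Languages is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One can decide whether iterating a morphism produces only square-free
words: this was shown by Berstel (1979) for three letters and by Mignosi
and S\'e\'ebold (1993) in general. We prove that the problem is
undecidable for DT0L systems, where several morphisms may be applied in
any order. Two morphisms suffice, and the result extends to every
avoidable pattern and to repetitiveness. We also show that
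power-freeness is decidable when letters occur with bounded gaps, and
that square-freeness is in polynomial time over three letters.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

\emph{Iterated morphisms} have been the standard source of words without
repetitions since the work of Thue~\cite{thue}. A finite set of
morphisms, applied in any order to an initial word, is called a
\emph{DT0L system}~\cite{rs}, or a \emph{D0L system} if there is only one
morphism. The same mechanism underlies $S$-adic words in symbolic
dynamics~\cite{bd}. For a small example, consider
\begin{align*}
  h&\colon\ a\mapsto abc,\quad b\mapsto ac,\quad c\mapsto b\;,&
  f&\colon\ a\mapsto b,\quad b\mapsto c,\quad c\mapsto a\;.
\end{align*}
It is classical that the words $h^m(a)$ are \emph{square-free}, meaning
that they have no non-empty factor $uu$. The words $f^m(a)$ are
trivially square-free. Yet combining the two morphisms creates a square:
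$hfh^2(a)=acbab\,\underline{caca}\,bcb$.

For D0L systems, such questions can be answered algorithmically.
Berstel~\cite{berstel} proved that square-freeness is decidable over
three letters, and Karhum\"aki~\cite{karhumaki} did so for cube-freeness
over two letters. Over arbitrary alphabets, Ehrenfeucht and
Rozenberg~\cite{er} showed that \emph{repetitiveness}, the presence of
$k$th powers for all~$k$, is decidable. Mignosi and
S\'e\'ebold~\cite{ms} then established the decidability of
$k$-power-freeness for each~$k$, and Cassaigne~\cite{cassaigne94} treated
general patterns under a circularity assumption.

\paragraph{Several Morphisms}
Less is known about DT0L systems. One can check whether each morphism
preserves square-freeness~\cite{crochemore}, but the generated words may
be square-free even when this test fails: above, $h(aba)$ contains a
square. Automata-theoretic procedures cover some important families of
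words built from several morphisms, such as the paperfolding
words~\cite{gmss} and the Sturmian words~\cite{sturmian}. To our
knowledge, the decidability of square-freeness and of repetitiveness for
general DT0L systems has remained open.

Many properties of DT0L systems are shown undecidable by encoding Post's
correspondence problem~\cite{rs}. For square-freeness, there is an
obstacle. A system that spells out candidate solutions will produce a
square as soon as it uses the same pair twice in a row, whether or not a
solution exists.

\paragraph{Contributions}
We show that both problems are undecidable. More precisely, no algorithm
separates the square-free DT0L languages from those that contain all the
powers of some word as factors (Theorem~\ref{th-main}). The same
reduction classifies all patterns: avoidance of a pattern by DT0L
languages is decidable if and only if the pattern is unavoidable
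(Corollary~\ref{cor-patterns}). Table~\ref{tab} summarises the results.

\begin{table}[tbp]
\caption{Deciding the absence of repetitions.}\label{tab}
\centering\small
\begin{tabular}{lll}
\toprule
Systems & Problem & Status\\
\midrule
D0L & $k$-powers, repetitiveness & decidable~\cite{ms,er}\\
DT0L, three letters & squares & in \textsf{P} [this paper]\\
DT0L, two letters & $k$-powers, $k$ fixed & in \textsf{P} [this paper]\\
DT0L, bounded gaps & $k$-powers, repetitiveness$^a$ & decidable [this paper]\\
DT0L & any avoidable pattern & $\Pi^0_1$-complete [this paper]\\
DT0L & repetitiveness & undecidable [this paper]\\
\bottomrule
\multicolumn{3}{l}{\footnotesize $^a$ for non-erasing morphisms}
\end{tabular}
\end{table}

Our reduction never spells out a candidate solution. It uses the two
words of the candidate as \emph{sequences of morphisms}, which are applied
to two copies of an alphabet before the copies are identified
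(Section~\ref{sec-undec}). If the sequences are equal, the result is
periodic. If they differ, the result can also be obtained using only
morphisms that preserve the absence of avoidable patterns. These
morphisms, presented in Section~\ref{sec-patterns}, adapt the classical
constructions of Bean, Ehrenfeucht, and McNulty~\cite{bem},
Zimin~\cite{zimin}, and Sapir~\cite{sapir}.

The reduction produces arbitrarily long factors from which some letters
are missing. In Section~\ref{sec-gaps} we show that this feature is
necessary. When letters occur with bounded gaps, a $k$th power either
appears within a computable number of steps or never appears. For squares
over three letters, this number is an absolute constant.

\section{DT0L Systems}\label{sec-dtol}

\subsection{Words and Morphisms}
Alphabets are finite, and $\varepsilon$ is the empty word. Positions in a
word $w$ are numbered from~$0$. We write $w[i,j)$ for the factor at
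positions $i,\dots,j-1$, and $w[i,j]$ for $w[i,j+1)$. A \emph{$k$-power}
is a word $u^k$ with $u\neq\varepsilon$. A word is \emph{$k$-power-free}
if none of its factors is a $k$-power, and a language is $k$-power-free
if all its words are.

A \emph{factor} of a language $L$ is a factor of one of its words. We
call $L$ \emph{repetitive} if it has a $k$-power as a factor for
every~$k$. It is \emph{strongly repetitive} if there is a single
$u\neq\varepsilon$ such that every $u^k$ is a factor of~$L$.

A morphism is \emph{non-erasing} if it maps no letter to~$\varepsilon$.
We write $gh$ for $g\circ h$. A \emph{renaming} of $w$ is its image under
a letter-to-letter morphism that is injective on the letters of~$w$.

\subsection{Systems}
A \emph{DT0L system} $G=(A,H,\omega)$ consists of an alphabet $A$, a
finite set $H$ of morphisms $A^*\to A^*$ called \emph{tables}, and an
\emph{axiom} $\omega\in A^+$. It is non-erasing if all its tables are. We
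let
\begin{align*}
 L_m(G)&\eqdef\{h_1\cdots h_i(\omega)\mid 0\le i\le m,\ h_1,\dots,h_i\in H\}\;,&
 L(G)&\eqdef\bigcup_{m\ge0}L_m(G)\;.
\end{align*}
We will use the standard observation that short factors appear early.

\begin{fact}\label{fact-depth}
Let $d\eqdef(N+1)^{(N+1)|A|}$. Every factor of $L(G)$ of length at most
$N$ is a factor of $L_{d-1}(G)$.
\end{fact}
\begin{proof}
Let $v$ be such a factor, occurring in $h_1\cdots h_m(\omega)$ with $m$
minimal. The language $A^*vA^*$ has a complete deterministic automaton
with at most $N+1$ states. To each $0\le i\le m$, associate the tuple of
state transformations induced by the words $h_1\cdots h_i(a)$ for
$a\in A$. If $i<j$ had the same tuple, then $v$ would occur in
$h_1\cdots h_ih_{j+1}\cdots h_m(\omega)$. The tuples are thus distinct,
and $m+1\le d$.
\end{proof}

\section{Pattern Avoidance}\label{sec-patterns}

\subsection{Patterns}
A \emph{pattern} is a word $p$ over an alphabet of \emph{variables}. A
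word $w$ \emph{contains} $p$ if $\varphi(p)$ is a factor of $w$ for some
non-erasing morphism $\varphi$, and \emph{avoids} $p$ otherwise. The
pattern is \emph{avoidable} if infinitely many words over some alphabet
avoid it. For instance, the empty pattern and $x$ are unavoidable, while
$x^k$ is avoidable for all $k\geq2$~\cite{thue}. Each pattern $p$ gives
rise to a decision problem.

\begin{problem}[$p$-Avoidance]\hfill
\begin{description}
\item[input] A DT0L system $G$.
\item[question] Does every word of $L(G)$ avoid $p$?
\end{description}
\end{problem}

We call a word \emph{$n$-safe} if it avoids all the avoidable patterns
with at most $n$ variables. Words of length one are $n$-safe, and so are
renamings of $n$-safe words.

\subsection{Free Sets}
For a set $S$ of letters, let $\delta_S$ be the morphism that erases $S$
and fixes the other letters. A \emph{fusion} for a word $w$ is a pair
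$(E,F)$ of sets of letters such that
\[
  a\in E\iff b\in F\qquad\text{for every two-letter factor $ab$ of $w$.}
\]
A set $S$ is \emph{free} for $w$ if $S\subseteq F\setminus E$ for some
fusion $(E,F)$. We need one direction of the characterisation of
unavoidable patterns; see~\cite{cassaigne02,sapir} for textbook accounts.

\begin{theorem}[\cite{bem,zimin}]\label{th-zimin}
If $S$ is free for a pattern $p$ and $\delta_S(p)$ is unavoidable, then
$p$ is unavoidable.
\end{theorem}

It is also well known that free sets can be pulled back from a word to
the patterns it contains.

\begin{lemma}\label{lem-pull}
Let $\varphi$ be non-erasing, let $\varphi(p)$ be a factor of $w$, and
let $S$ be free for~$w$. Then $S'\eqdef\{x\mid\varphi(x)\in S^+\}$ is
free for $p$, and $\delta_S(w)$ contains $\delta_{S'}(p)$ through the
morphism $\delta_S\varphi$.
\end{lemma}
\begin{proof}
Let $(E,F)$ be a fusion for $w$ with $S\subseteq F\setminus E$. Let $E'$
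be the set of variables whose image ends in $E$, and $F'$ the set of
those whose image begins in $F$. Then $(E',F')$ is a fusion for $p$ and
$S'\subseteq F'\setminus E'$. The second claim holds because
$\delta_S\varphi$ erases exactly the variables in~$S'$.
\end{proof}

\subsection{Block Morphisms}\label{sub-block}
Fix $n,e\ge1$ and let $r\eqdef(2n+1)e$. We divide $\{1,\dots,r\}$ into
$2n+1$ intervals of length $e$, called \emph{slots}. A morphism
$f\colon A^*\to B^*$ is a \emph{block morphism} if $B$ can be partitioned
into possibly empty \emph{classes} $B_0,\dots,B_r$ such that
\begin{enumerate}
\item each $f(a)$ with $a\in A$ belongs to $B_0$ or to $B_1B_2\cdots B_r$, and
\item for each slot $I$, the words $\pi_If(a)$ for $a\in A$ are pairwise
distinct, where $\pi_I$ erases the classes with index outside
$I\cup\{0\}$.
\end{enumerate}
The next lemma is a variant of the desubstitution argument in the proof
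that irreducible patterns are avoidable~\cite{bem,zimin,sapir}. We need a
version where some letters are left unexpanded, and where a letter is
identified by a whole slot.

\begin{lemma}\label{lem-block}
If $f$ is a block morphism and $w$ is $n$-safe, then $f(w)$ is $n$-safe.
\end{lemma}
\begin{proof}
Let $p$ be a non-empty pattern with at most $n$ variables, and let
$\varphi(p)$ be a factor of $f(w)$ with $\varphi$ non-erasing. We have to
show that $p$ is unavoidable. The first and last letters of the words
$\varphi(x)$ belong to at most $2n$ classes. Choose a slot $I$ that
contains the index of none of these classes.

We erase from $f(w)$ the classes outside $I\cup\{0\}$ one at a time,
working inwards from $1$ and from $r$. Before each step, the current word
is a product of letters from $B_0$ and of words from
$B_jB_{j+1}\cdots B_{j'}$, for some fixed $1\le j<j'\le r$, and the step
erases $B_j$ or $B_{j'}$. Both sets are free for the current word, as
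witnessed respectively by the fusions
\[
  (B_0\cup B_{j'},\,B_0\cup B_j)\qquad\text{and}\qquad(B_{j'-1},\,B_{j'})\;.
\]
By Lemma~\ref{lem-pull}, successive deletions of free sets lead from $p$
to a pattern $p'$ such that $\pi_I\varphi$ is non-erasing on the
variables of $p'$ and $\pi_I\varphi(p')=\pi_I\varphi(p)$.

The words $\pi_If(a)$ form a prefix code by conditions (1) and (2), so
$\pi_If$ is injective. By the choice of $I$, no $\varphi(x)$ begins or
ends within the slot $I$ of a block. Hence
$\pi_I\varphi(x)=\pi_If(\psi(x))$ for a unique word $\psi(x)$, which is
non-empty if $x$ occurs in~$p'$. For the same reason,
$\pi_I\varphi(p)=\pi_If(v)$ for some factor $v$ of~$w$. Injectivity gives
$\psi(p')=v$. As $w$ is $n$-safe, $p'$ is unavoidable, and so is $p$ by
Theorem~\ref{th-zimin}.
\end{proof}

\section{Undecidability}\label{sec-undec}

We reduce from the following problem, which is
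$\Sigma^0_1$-complete~\cite{post}.

\begin{problem}[Post Correspondence]\hfill
\begin{description}
\item[input] Pairs $(u_{i,0},u_{i,1})$ of words over
$\{\mathtt a,\mathtt b\}$, for $1\le i\le\nu$.
\item[question] Is there a \emph{candidate} $(z_0,z_1)$ with $z_0=z_1$?
Here a candidate is a pair
$(u_{i_1,0}\cdots u_{i_m,0},\,u_{i_1,1}\cdots u_{i_m,1})$ with $m\ge1$.
\end{description}
\end{problem}

\subsection{The Construction}
Fix $n\ge1$. Choose $e$ such that $2^e\ge6(2n+1)e$, and let
$r\eqdef(2n+1)e$ as in Section~\ref{sub-block}.

\paragraph{Tagged Morphisms}
Let $J\eqdef\{1,\dots,r\}$ and
\[
  C\eqdef J\times\{0,1\}\times\{\bot,\mathtt a,\mathtt b\}\;,\qquad
  c_0\eqdef(1,0,\bot)\;.
\]
The components of a letter of $C$ are its \emph{place}, its \emph{bit},
and its \emph{tag}. Since $|C|=6r\le2^e$, there is an injection
$\op{code}\colon C\to\{0,1\}^e$. For each tag $t$, define
$\gamma_t\colon C^*\to C^*$ by
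\begin{equation}\label{eq-gamma}
 \gamma_t(c)\eqdef(1,b_1,t)(2,b_2,t)\cdots(r,b_r,t)
 \quad\text{where}\quad b_1\cdots b_r=\op{code}(c)^{2n+1}\;.
\end{equation}
This is a block morphism: the classes are given by the places, and each
slot carries a copy of $\op{code}(c)$. For a word of tags
$z=t_1\cdots t_m$, let $\gamma_z\eqdef\gamma_{t_m}\cdots\gamma_{t_1}$, so
that $\gamma_{zz'}=\gamma_{z'}\gamma_z$. Note that
\begin{equation}\label{eq-tag}
 \text{the tag of every letter of $\gamma_z(c_0)$ is the last symbol of $\bot z$.}
\end{equation}

\paragraph{The System}
Our alphabet is the disjoint union
\[
  A_n\eqdef C\uplus(C\times J\times\{0,1\})\uplus(C\times J)\;.
\]
For $w\in C^*$, $j\in J$, and $b\in\{0,1\}$, we write $w^{(j,b)}$ and
$w^{(j)}$ for the corresponding copies of $w$ in the second and third
parts. Consider the following \emph{basic} morphisms, each of which fixes
the letters that are not mentioned:
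\begin{align*}
 \op{grow}&\colon\ c\mapsto\gamma_\bot(c)\;,&
 \op{split}&\colon\ (j,b,t)\mapsto c_0^{(j,b)}\;,\\
 \op{push}_{b,t}&\colon\ c^{(j,b)}\mapsto\gamma_t(c)^{(j,b)}\;,&
 \op{merge}&\colon\ c^{(j,b)}\mapsto c^{(j)}\;.
\end{align*}
In particular, $\op{push}_{b,t}$ fixes the letters $c^{(j,1-b)}$. For
$1\le i\le\nu$, let $\op{step}_i$ be the composition of push morphisms
that acts by
\[
  \op{step}_i\colon\ c^{(j,b)}\mapsto\gamma_{u_{i,b}}(c)^{(j,b)}
  \qquad\text{for both }b\in\{0,1\}\;.
\]
The system $G$ has alphabet $A_n$ and axiom $c_0$. Its tables are
$\op{grow}$ and $\op{merge}$, together with $\op{step}_i\circ\op{split}$
and $\op{step}_i$ for $1\le i\le\nu$.

\paragraph{Generated Words}
Let $W_m\eqdef\gamma_\bot^m(c_0)$, and write
$W_m=\prod_s(j_s,b_s,\bot)$. For $z_0,z_1\in\{\mathtt a,\mathtt b\}^*$,
define
\begin{align*}
 U_m(z_0,z_1)&\eqdef\prod_s\gamma_{z_{b_s}}(c_0)^{(j_s,b_s)}\;,&
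 V_m(z_0,z_1)&\eqdef\prod_s\gamma_{z_{b_s}}(c_0)^{(j_s)}\;.
\end{align*}
Each of these words lies within one part of $A_n$, and each table acts
non-trivially on just one part. By induction on derivations, $L(G)$
consists exactly of the words $W_m$, $U_m(z_0,z_1)$, and $V_m(z_0,z_1)$,
where $m\ge0$ and $(z_0,z_1)$ is a candidate.

\subsection{Correctness}

\begin{lemma}\label{lem-safe}
For all $m\geq 0$ and $z_0,z_1\in\{\mathtt a,\mathtt b\}^*$, the words
$W_m$ and $U_m(z_0,z_1)$ are $n$-safe. If $z_0\neq z_1$, then
$V_m(z_0,z_1)$ is $n$-safe as well.
\end{lemma}
\begin{proof}
For $W_m$, apply Lemma~\ref{lem-block} to $\gamma_\bot$ repeatedly.

The word $U_m(\varepsilon,\varepsilon)$ is a renaming of $W_m$, and
$U_m(z_0,z_1)$ is obtained from it by push morphisms. Restricted to the
second part of $A_n$, each $\op{push}_{b,t}$ is a block morphism. Indeed,
put the letters $c^{(j,1-b)}$ in class~$0$, and put $c^{(j,b)}$ in the
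class given by the place of $c$. Any slot of $\gamma_t(c)^{(j,b)}$ then
determines both $c$ and~$j$. Thus $U_m(z_0,z_1)$ is $n$-safe.

Assume now that $z_0\neq z_1$. Write $z_0=y_0y$ and $z_1=y_1y$, where $y$
is their longest common suffix. The words $\bot y_0$ and $\bot y_1$ end
with different symbols. By~\eqref{eq-tag}, for a letter $c^{(j,b)}$
occurring in $U_m(y_0,y_1)$, the tag of $c$ therefore determines $b$.
Hence $V_m(y_0,y_1)$ is a renaming of $U_m(y_0,y_1)$, and is $n$-safe.
Finally, $V_m(z_0,z_1)$ is obtained from $V_m(y_0,y_1)$ by applying the
block morphisms $c^{(j)}\mapsto\gamma_t(c)^{(j)}$ for the successive
symbols $t$ of~$y$.
\end{proof}

\begin{theorem}\label{th-main}
Given $n\ge1$ and an instance of the Post correspondence problem, one can
compute a non-erasing DT0L system $G$ over $A_n$ such that
\begin{enumerate}
\item if the instance has no solution, then every word of $L(G)$ is
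$n$-safe;
\item if the instance has a solution, then $L(G)$ is strongly repetitive.
\end{enumerate}
\end{theorem}
\begin{proof}
The first item follows from Lemma~\ref{lem-safe}. For the second, let
$(z,z)$ be a candidate. By~\eqref{eq-gamma}, the sequence of places in
$W_{m+1}$ is $1,\dots,r$ repeated $r^m$ times. Thus, for every $m$, the
language $L(G)$ contains
\[
  V_{m+1}(z,z)=\big(\gamma_z(c_0)^{(1)}\cdots\gamma_z(c_0)^{(r)}\big)^{r^m}\;.\qedhere
\]
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor-patterns}
The $p$-avoidance problem is $\Pi^0_1$-complete if $p$ is avoidable, and
decidable otherwise. In particular, $k$-power-freeness of DT0L languages
is undecidable for every $k\ge2$. Repetitiveness and strong
repetitiveness are also undecidable.
\end{corollary}
\begin{proof}
Enumerating $L(G)$ shows membership in $\Pi^0_1$. If $p$ is avoidable and
has $n$ variables, hardness follows from Theorem~\ref{th-main}, since
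$u^{|p|}$ contains $p$ whenever $u\neq\varepsilon$. Taking $n=1$ gives
the last claim, as $1$-safe words are square-free.

If $p$ is unavoidable, only finitely many words over the alphabet of $G$
avoid it. We compute $L_0(G),L_1(G),\dots$ until a word containing $p$
appears or two consecutive sets are equal. One of these must happen.
\end{proof}

For $n=1$ we can take $e=7$ and $r=21$, so the results on powers hold
over a fixed alphabet of $8064$ letters. If the alphabet may vary, the
tables can be restricted instead.

\begin{corollary}\label{cor-two}
The lower bounds of Corollary~\ref{cor-patterns} hold for systems with
two tables, in which the image of every letter has length $1$ or~$r$.
\end{corollary}
\begin{proof}
Consider the regular set of sequences of basic morphisms, listed in order
of application,
\[
  \op{grow}^*\ \op{split}\ (\op{step}_1+\dots+\op{step}_\nu)^+\ \op{merge}\;,
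\]
where each $\op{step}_i$ is spelled out as a sequence of pushes. Take a
trim finite automaton for this set, with a single initial state $q_0$.
Using new states and transitions labelled by the identity, arrange that
each state has exactly two outgoing transitions, numbered $0$ and $1$.
Let $Q$ be the resulting set of states.

The new system has alphabet $A_n\times Q$ and axiom $(c_0,q_0)$. If
transition $\iota$ from $q$ has label $h$ and target $q'$, then table
$\iota$ maps $(a,q)$ to the word $h(a)$ with every letter paired
with~$q'$. Up to renaming, this system generates the words of $L(G)$ and
some additional words $U_m(z_0,z_1)$. The latter are $n$-safe by
Lemma~\ref{lem-safe}.
\end{proof}

There is a non-erasing morphism from any alphabet to a three-letter
alphabet that preserves square-freeness~\cite{bem}. Applying it to $L(G)$
preserves both alternatives of Theorem~\ref{th-main} for squares, which
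yields the following.

\begin{corollary}\label{cor-ternary}
Given a DT0L system $G$ and a non-erasing morphism $g$ into
$\{a,b,c\}^*$, it is undecidable whether $g(L(G))$ is square-free.
\end{corollary}

\section{Systems with Bounded Gaps}\label{sec-gaps}

A word over $A$ is \emph{$\ell$-dense} if each of its factors of length
$\ell$ contains every letter of~$A$. A system $G=(A,H,\omega)$ has
\emph{bounded gaps} if, for some $\ell$, all the words of $L(G)$ are
$\ell$-dense. This holds for instance if every $h(a)$, for $h\in H$ and
$a\in A$, contains every letter.

In this section we bound the length of a shortest derivation of a
$k$-power. We attach a finite description to the intermediate words of
the derivation, and show that two equal descriptions allow us to shorten
it. For a single morphism, related ideas appear in the link between
power-freeness and synchronisation of Mignosi and
S\'e\'ebold~\cite{ms}, and in Durand's finiteness arguments for primitive
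substitutions~\cite{durand}.

\subsection{Shortest Derivations}
Fix $k\ge2$ and $\ell\ge1$. We only assume that the \emph{$k$-power-free}
words of $L(G)$ are $\ell$-dense. Define
\begin{align*}
 N&\eqdef k(k+1)\ell+1\;,& d&\eqdef(N+1)^{(N+1)|A|}\;,&
 \Lambda&\eqdef(|A|+1)^N\;,& R&\eqdef k\Lambda^k\;.
\end{align*}
Thus $\Lambda$ bounds the number of words of length at most $N$.

Suppose that $L(G)$ is not $k$-power-free, and let $m$ be minimal such
that $L_m(G)$ is not. Fix a word $W=h_1\cdots h_m(\omega)$ with an
occurrence of $u^k$ starting at position $o$, and let $P\eqdef|u|>0$. For
each $i$, put
\[
  g_i\eqdef h_1\cdots h_i\;,\qquad \xi_i\eqdef h_{i+1}\cdots h_m(\omega)\;,
  \qquad\lambda_i\eqdef\max_{a\in A}|g_i(a)|\;,
\]
so that $W=g_i(\xi_i)$. We call $i$ a \emph{low level} if
$1\le i\le m-d$. At a low level, the minimality of $m$ shows that $\xi_i$
is $k$-power-free, hence $\ell$-dense. Combined with
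Fact~\ref{fact-depth}, it also shows that
\begin{equation}\label{eq-local}
 \text{$g_i(v)$ is $k$-power-free for every factor $v$ of $\xi_i$ with $|v|\le N$.}
\end{equation}

\paragraph{Tiles}
Fix a low level and drop the index $i$. The images under $g$ of the
letters of $\xi$ cut $W$ into possibly empty \emph{tiles}. For a position
$z$ of $W$, let $\kappa(z)$ be the position in $\xi$ of the letter whose
tile contains $z$, and let $\alpha(z)$ be the part of this tile strictly
before $z$. For $z\le z'$ we have
\begin{equation}\label{eq-move}
 g\big(\xi[\kappa(z),\kappa(z'))\big)\,\alpha(z')=\alpha(z)\,W[z,z')\;.
\end{equation}
By density, any $\ell$ consecutive tiles have total length at least
$\lambda$. Considering the tiles strictly between those of $z$ and $z'$,
we deduce that for all integers $c\geq1$,
\begin{equation}\label{eq-span}
 0\le z'-z\le c\lambda\quad\text{implies}\quad\kappa(z')-\kappa(z)\le c\ell\;.
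\end{equation}
In particular $P\ge(k+1)\lambda$. Otherwise $u^k$ would be covered by at
most $N$ consecutive tiles, contradicting~\eqref{eq-local}.

\subsection{Alignments}
We scan the $k$ copies of $u$ in parallel. At \emph{time} $0\le\tau<P$,
the scan of the $s$th copy is at position $z_s(\tau)\eqdef o+(s-1)P+\tau$.
An \emph{event} is a time $\tau\le P-k\lambda$ such that
$\alpha(z_s(\tau))=\varepsilon$ for some $1\le s\le k$. Its
\emph{alignment} is the tuple $\big(\alpha(z_s(\tau))\big)_{1\le s\le k}$.

Among any $\lambda$ consecutive positions of $W$, one starts a tile.
There is thus at least one event, and the list $\tau_0<\dots<\tau_q$ of
all events satisfies
\begin{equation}\label{eq-events}
 \tau_0<\lambda\;,\qquad\tau_{j}-\tau_{j-1}\le\lambda\;,\qquad
 P-\tau_q<(k+1)\lambda\;.
\end{equation}

\begin{lemma}\label{lem-align}
At most $R$ distinct alignments occur at a low level.
\end{lemma}
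\begin{proof}
To an event $\tau$, associate an index $s_0$ with
$\alpha(z_{s_0}(\tau))=\varepsilon$, together with the words
\[
 v_s\eqdef\xi\big[\kappa(z_s(\tau)),\,\kappa(z_s(\tau)+k\lambda-1)\big]
 \qquad(1\le s\le k)\;.
\]
By~\eqref{eq-span}, $|v_s|\le N$, so these data take at most $R$ values.
We show that they determine the alignment.

The word $w\eqdef u[\tau,\tau+k\lambda)$ is determined, since it is the
prefix of $g(v_{s_0})$ of length $k\lambda$. For each $s$, the word
$\alpha(z_s(\tau))\,w$ is a prefix of $g(v_s)$, and
$|\alpha(z_s(\tau))|<\lambda$. If two values of $\alpha(z_s(\tau))$ were
possible, then $w$ would occur twice in $g(v_s)$ at a positive distance
less than $\lambda$. This distance would be a period of $w$, so $w$ would
begin with a $k$-power, contradicting~\eqref{eq-local}.
\end{proof}

\paragraph{Transitions}
Let $\tau<\tau'$ be consecutive events, with alignments $\beta$ and
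$\beta'$. They define a \emph{transition} $(\beta,x,\beta')$, where
$x=(x_1,\dots,x_k)$ and
$x_s\eqdef\xi[\kappa(z_s(\tau)),\kappa(z_s(\tau')))$. We have
$|x_s|\le\ell$ by~\eqref{eq-span} and~\eqref{eq-events}.
By~\eqref{eq-move}, there is a word $w$, namely $u[\tau,\tau')$, such that
\begin{equation}\label{eq-trans}
  g(x_s)\,\beta'_s=\beta_s\,w\qquad\text{for all }1\le s\le k\;.
\end{equation}

\paragraph{Margins}
The parts of $u^k$ outside the scanned intervals are covered by the
\emph{margins}
\begin{align*}
 \zeta_0&\eqdef\xi\big[\kappa(o),\,\kappa(z_1(\tau_0))\big)\;,\\
 \zeta_s&\eqdef\xi\big[\kappa(z_s(\tau_q)),\,\kappa(z_{s+1}(\tau_0))\big)
   \qquad(1\le s<k)\;,\\
 \zeta_k&\eqdef\xi\big[\kappa(z_k(\tau_q)),\,\kappa(o+kP-1)\big]\;.
\end{align*}
By~\eqref{eq-span} and~\eqref{eq-events}, they have length at most
$(k+2)\ell\le N$. Let $\sigma$ and $\sigma'$ be the alignments of
$\tau_0$ and $\tau_q$. Let $y\eqdef u[0,\tau_0)$ and
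$y'\eqdef u[\tau_q,P)$, and note that $y'\neq\varepsilon$.
From~\eqref{eq-move} we obtain, for $1\le s<k$,
\begin{equation}\label{eq-margins}
 g(\zeta_0)\,\sigma_1\in A^*y\;,\qquad
 g(\zeta_s)\,\sigma_{s+1}=\sigma'_s\,y'y\;,\qquad
 g(\zeta_k)\in\sigma'_k\,y'A^*\;.
\end{equation}

\paragraph{Types}
Number the distinct alignments of the level with integers from
$\{1,\dots,R\}$. The \emph{type} of the level consists of
\begin{itemize}
\item its set of transitions, with alignments replaced by their numbers,
\item the numbers of $\sigma$ and $\sigma'$, and
\item the margins $\zeta_0,\dots,\zeta_k$.
\end{itemize}
There are at most $T\eqdef2^{R^2\Lambda^k}R^2\Lambda^{k+1}$ types.

\begin{lemma}\label{lem-types}
Distinct low levels have distinct types.
\end{lemma}
\begin{proof}
Suppose that the low levels $i<j$ have the same type. For $1\le s\le k$,
let $X_s$ be the product of the words $x_s$ along the successive
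transitions of level~$j$. Then
\[
 \eta\eqdef\zeta_0\,X_1\,\zeta_1\,X_2\cdots\zeta_{k-1}\,X_k\,\zeta_k
\]
is a factor of $\xi_j$. From now on, let $g,\sigma,\sigma',y,y'$ be those
of level~$i$. As the types agree, the sequence of numbered transitions of
level $j$ is also a path of transitions of level $i$, leading from
$\sigma$ to $\sigma'$. Composing the equations~\eqref{eq-trans} along this
path, we find a word $Y$ such that $g(X_s)\sigma'_s=\sigma_sY$ for
all~$s$. By~\eqref{eq-margins},
\[
 g(X_s\zeta_s)\,\sigma_{s+1}=\sigma_s\,Yy'y\quad(1\le s<k)\;,\qquad
 g(X_k\zeta_k)\in\sigma_k\,Yy'A^*\;.
\]
It follows that
\[
 g(\eta)\in g(\zeta_0)\,\sigma_1\,(Yy'y)^{k-1}\,Yy'A^*
 \subseteq A^*(yYy')^kA^*\;.
\]
Since $y'\neq\varepsilon$, the word $g_i(\xi_j)$ contains a $k$-power.
This word belongs to $L_{m-(j-i)}(G)$, which contradicts the minimality
of~$m$.
\end{proof}

\subsection{Decision Procedures}

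\begin{theorem}\label{th-gaps}
Let $k\ge2$, and let $G$ be a DT0L system over $A$ such that the
$k$-power-free words of $L(G)$ are $\ell$-dense. Then $L(G)$ is
$k$-power-free if and only if $L_M(G)$ is, where $M\eqdef d+T$. The
number $M$ depends only on $|A|$, $k$, and $\ell$, and is at most doubly
exponential in these parameters.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-types}, a shortest derivation of a word containing a
$k$-power has at most $T$ low levels. Its length is thus at most $d+T$.
\end{proof}

Over small alphabets the density assumption always holds. This gives a
counterpart for several morphisms of the results of
Berstel~\cite{berstel} and Karhum\"aki~\cite{karhumaki}, and shows that
the final morphism in Corollary~\ref{cor-ternary} is essential.

\begin{corollary}\label{cor-small}
Square-freeness is decidable in polynomial time for DT0L systems over
three letters. For each fixed $k\ge2$, so is $k$-power-freeness for DT0L
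systems over two letters.
\end{corollary}
\begin{proof}
Every binary word of length four contains a square, so square-free
ternary words are $4$-dense. Similarly, $k$-power-free binary words are
$k$-dense. In both cases $M$ is a constant, and $L_M(G)$ consists of
polynomially many words of polynomial length.
\end{proof}

Finally, the theorem of Ehrenfeucht and Rozenberg~\cite{er} extends to
non-erasing systems with bounded gaps. We use the following standard
facts: DT0L languages are effectively indexed languages, indexed
languages are effectively closed under rational transductions, and their
emptiness and finiteness are decidable~\cite{aho,hayashi,rs}.

\begin{corollary}\label{cor-gaps}
Given $k\geq2$ and a DT0L system $G$ with bounded gaps, one can decide
whether $L(G)$ is $k$-power-free. If $G$ is also non-erasing, then $L(G)$
is repetitive if and only if it is strongly repetitive, and this is
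decidable.
\end{corollary}
\begin{proof}
By Fact~\ref{fact-depth}, we can list the factors of $L(G)$ of any given
length. We can therefore find an $\ell$ such that all its words are
$\ell$-dense, and the first claim follows from Theorem~\ref{th-gaps}.

Assume that $G$ is non-erasing. For $F\subseteq A^{\ell+1}$, let $K_F$ be
the set of factors of $L(G)$ all of whose factors of length $\ell+1$
belong to $F$. By the facts recalled above, we can compute a number
$b>\ell$ that exceeds the length of every word in every \emph{finite}
set $K_F$. Let $D\geq1$ bound $|h(a)|$ for all $h\in H$ and $a\in A$, and
put $k_0\eqdef\max\{|\omega|,D(b+2)\}$. It suffices to show that $L(G)$
is strongly repetitive whenever it is not $k_0$-power-free.

Let $u^{k_0}$ occur in $h_1\cdots h_m(\omega)$, with $u\neq\varepsilon$,
and define $g_i$, $\xi_i$, and $\lambda_i$ as before. We have
$\lambda_0=1$, $\lambda_{i+1}\le D\lambda_i$, and $\lambda_m\ge|u|$, so
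$|u|\le\lambda_i\le D|u|$ for some~$i$. Then $u^{k_0}$ has length at
least $(b+2)\lambda_i$, and contains $g_i(v)$ for a factor $v$ of $\xi_i$
of length $b$. Let $F$ be the set of factors of $v$ of length $\ell+1$.
Since $v\in K_F$, the set $K_F$ is infinite.

Take any $v'\in K_F$ with $|v'|>\ell$. As in~\eqref{eq-span}, two
positions of $g_i(v')$ at distance $|u|$ lie in the image of $\ell+1$
consecutive letters of $v'$. This image is a factor of $u^{k_0}$, so the
two positions carry the same letter. Hence $L(G)$ has arbitrarily long
factors of period $|u|$. As there are finitely many words of length
$|u|$, it is strongly repetitive.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{th-main} and Corollary~\ref{cor-two} show that the classical
decision procedures for repetitions in D0L languages cannot be extended
to two morphisms, while Theorem~\ref{th-gaps} recovers them when letters
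occur with bounded gaps. We have not determined the least alphabet size
for which square-freeness is undecidable. It is at least four by
Corollary~\ref{cor-small}, and we made no attempt to optimise our upper
bound of $8064$. We also leave open whether avoidance of arbitrary
patterns is decidable for systems with bounded gaps.

\end{document}
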